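\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{deff}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\NC}{\mathrm{NC}}

\begin{document}
\title{Untangling knot diagrams by Reidemeister moves is P-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper unknot recognition is shown to be $\PP$-hard. From a monotone
Boolean circuit we construct, in logarithmic space, a knot diagram. If the
circuit is true, the diagram can be untangled by $\Omega_1$- and
$\Omega_2$-moves that remove crossings. If the circuit is false, the diagram
represents a non-trivial knot.

Hence, unless $\NC=\PP$, no test that runs efficiently in parallel decides
whether a diagram can be untangled. This rules out, for instance, all tests
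built from counts of small subdiagrams of the Gauss diagram and from
determinants.

It also follows that untangling without $\Omega_3$-moves is a $\PP$-complete
problem, and that it is $\PP$-hard to recognize any fixed knot, a split link,
or the $3$-sphere.
\end{abstract}
\maketitle

\section{Knot diagrams, Reidemeister moves and circuits.}\label{sec:defs}

\subsection{Knot diagrams and Reidemeister moves.}
A {\em knot diagram} is a generic closed curve in the plane, with an overpass
chosen at each double point. Diagrams are considered up to
orientation-preserving diffeomorphism of the plane. The orientation of the
curve plays no role in this paper. As input to an algorithm, a diagram is given
by its Gauss diagram, with the outer region marked.

The three kinds of Reidemeister moves are denoted $\Omega_1$, $\Omega_2$ and
$\Omega_3$. An $\Omega_1$- or $\Omega_2$-move is {\em reducing} if it removes
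crossings. To {\em untangle} a diagram is to transform it, by Reidemeister
moves, into a diagram without crossings. {\em Unknot recognition} is the
problem of deciding whether a given diagram can be untangled.

O.-P. \"Ostlund~\cite{ostlund} divided the Reidemeister moves into 24 classes
and asked which classes are needed to pass between two diagrams. His
obstructions are signed counts of subdiagrams of the Gauss diagram. They are
unchanged by $\Omega_1$- and $\Omega_2$-moves, so they can prove that
$\Omega_3$-moves are needed. Counts of the same kind give the finite type knot
invariants~\cite{gpv}, which can prove that no sequence of moves exists. One
may ask whether any test that is as easy to evaluate as these can be complete.

\subsection{Circuits and $\PP$-hardness.}\label{sec:circuits}
A {\em monotone circuit} is a finite list of {\em gates}. Each gate is either
an {\em input}, marked true or false, or the AND or the OR of two earlier
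gates. We assume that these two gates are different; a gate that just repeats
an earlier one can be written as its AND with a true input. One gate may be
used by many later gates. The circuit is {\em true} or {\em false} according to
the value of its last gate.

A decision problem is {\em $\PP$-hard} if every problem solvable in polynomial
time reduces to it by a many-one reduction computable in logarithmic space. It
is {\em $\PP$-complete} if, in addition, it is itself solvable in polynomial
time. By a theorem of L. Goldschlager~\cite{goldschlager}, {\em deciding
whether a monotone circuit is true is $\PP$-complete}.

The class $\NC$ consists of the problems that can be solved in polylogarithmic
time by polynomially many processors. If a $\PP$-hard problem lies in $\NC$,
then $\NC=\PP$, which is believed to be false. See~\cite{ghr} for these
notions.

\subsection{Main results on untangling.}\label{sec:statements}
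\begin{theorem}\label{theo:main}
From a monotone circuit with $s$ gates one can construct, in logarithmic
space, a knot diagram $D$ with $O(s^2)$ crossings such that
\begin{enumerate}
\item if the circuit is true, $D$ can be untangled by reducing $\Omega_1$- and
$\Omega_2$-moves alone, and
\item if the circuit is false, $D$ represents a non-trivial knot.
\end{enumerate}
\end{theorem}
The proof is given in Sections~\ref{sec:construction}--\ref{sec:false}. Because
of the wide gap between the two cases, the theorem applies to several problems
at once.

\begin{theorem}\label{theo:hard}
Unknot recognition is $\PP$-hard. More generally, fix any set of classes of
$\Omega_3$-moves. It is $\PP$-hard to decide whether a diagram can be untangled
by $\Omega_1$-moves, $\Omega_2$-moves and $\Omega_3$-moves of these classes. If
the set is empty, this problem is $\PP$-complete.
\end{theorem}

\begin{theorem}\label{theo:others}
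Each of the following problems is $\PP$-hard.
\begin{enumerate}
\item For a fixed knot $J$: does a given knot diagram represent $J$?
\item Does a given diagram of a two-component link represent a split link?
\item Is a given triangulated closed $3$-manifold the $3$-sphere?
\end{enumerate}
\end{theorem}
The proofs are given in Section~\ref{sec:others}. Theorem~\ref{theo:main} also
has the following immediate consequence.

\begin{cor}\label{cor:nc}
Suppose that $\NC\ne\PP$. Then no property of knot diagrams that is decidable
in $\NC$ holds for all diagrams that can be untangled by reducing moves and
fails for all diagrams of non-trivial knots.\hfill$\Box$
\end{cor}
Signed counts of subdiagrams with a bounded number of arrows can be computed in
$\NC$. So can ranks and determinants of integer matrices of polynomial size,
and hence the Alexander polynomial. Corollary~\ref{cor:nc} applies to every
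test assembled from polynomially many such computations, carried out in
parallel. The test does not have to be a knot invariant.

We do not prove that unknot recognition can be done in polynomial time, nor
that it cannot. Theorem~\ref{theo:hard} says that if it can, then it is as hard
as any problem in $\PP$.

\subsection{Earlier work.}
Unknot recognition was shown to be decidable by W. Haken~\cite{haken}. It lies
in NP~\cite{hlp} and in co-NP~\cite{lackenby2}. M. Lackenby proved that
polynomially many Reidemeister moves suffice for the unknot~\cite{lackenby1},
and for each fixed link type~\cite{lackenby3}.

In the other direction, J. Hass and T. Nowik~\cite{hassnowik} found unknot
diagrams that need quadratically many moves. C. Lunel, A. de Mesmay and
J. Spreer~\cite{lms} found diagrams of split links that need many extra
crossings. These results concern the sequence of moves, and not the difficulty
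of deciding whether it exists. Some optimization problems are known to be
NP-hard, among them that of finding a shortest untangling sequence~\cite{mrst};
see also~\cite{kt}. We know of no earlier $\PP$-hardness result for unknot
recognition itself.

To compute in a group by means of products and commutators is an old idea. It
is the basis of D. Barrington's theorem~\cite{barrington}, and it is used for
monotone Boolean functions in the picture-hanging puzzles of~\cite{picture}.
Borromean rings serve as gates in~\cite{mrst}. If a gate may be used more than
once, the resulting words become exponentially long, and
M. Lohrey~\cite{lohrey} proved that the word problem in a free group is
$\PP$-complete for such words in compressed form.

Two further things are needed here. The compressed words must be carried by a
small diagram, in such a way that a true gate is trivial up to isotopy and not
merely up to homotopy. And since the group of the unknot is cyclic, a
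non-trivial word in a free group must be converted into knottedness. For the
last step of this conversion we use a theorem of D. Gabai~\cite{gabai}.

\subsection{Organization of the rest of the paper.}
The diagram $D$ is constructed in Section~\ref{sec:construction}. In
Section~\ref{sec:true} it is untangled when the circuit is true.
Section~\ref{sec:labels} attaches an element of a free group to each gate, and
in Section~\ref{sec:false} these elements are used to show that $D$ is knotted
when the circuit is false. Section~\ref{sec:others} contains the proofs of
Theorems~\ref{theo:hard} and~\ref{theo:others}.

\section{The knot diagram of a circuit.}\label{sec:construction}

\subsection{Braid words.}
A braid word is drawn from bottom to top, with the positions of the strands
numbered from the left. In $\sigma_i$ the strand that goes from position $i+1$
to position $i$ is the overpass. We regard words as diagrams, so cancelling
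$\sigma_i^{\pm1}\sigma_i^{\mp1}$ is an $\Omega_2$-move. We write
$[u,v]=uvu^{-1}v^{-1}$.

The {\em double} $\widehat\omega$ of a word $\omega$ is obtained by replacing
every strand with two parallel strands. That is, $\sigma_i^{\pm1}$ is replaced
by $(\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i})^{\pm1}$.

A {\em cup} is an arc that joins two lower ends of a word, and a {\em cap} is
an arc that joins two upper ends.

\subsection{The braid of a circuit.}\label{sec:braid}
Put $m=s+2$ and number the gates $2,3,\dots,m-1$. We use $2m$ strands. The
strands in positions $2j-1$ and $2j$ form {\em pair $j$}. Thus every gate has
its own pair, and the pairs $1$ and $m$ are auxiliary.

For $2\le g\le m$, $1\le i\le 2g-2$ and $1\le j<g$, let
\begin{align*}
a_{g,i}&=(\sigma_{2g-2}\cdots\sigma_{i+1})\;\sigma_i^2\;
         (\sigma_{2g-2}\cdots\sigma_{i+1})^{-1},\\
b_{g,j}&=(\sigma_{2g-2}\cdots\sigma_{2j+1})\;
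         \sigma_{2j}\sigma_{2j-1}^2\sigma_{2j}\;
         (\sigma_{2g-2}\cdots\sigma_{2j+1})^{-1}.
\end{align*}
The products in brackets have decreasing indices and may be empty. In both
words strand $2g-1$, which we call the {\em runner}, travels to the left and
returns. In $a_{g,i}$ it encircles strand $i$, and in $b_{g,j}$ it encircles
pair $j$. It passes over all the other strands that it meets.

\begin{deff}[The braid of a circuit]\label{def:braid}
For $2\le g\le m-1$ let
$$
\beta_g=\begin{cases}
\text{the empty word}&\text{if $g$ is a true input,}\\
a_{g,1}&\text{if $g$ is a false input,}\\
b_{g,j}\,b_{g,k}&\text{if $g$ is the AND of the gates $j<k$,}\\
[\,b_{g,j},b_{g,k}\,]&\text{if $g$ is the OR of the gates $j<k$.}
\end{cases}
$$
Let
$$
\beta_m=[\,b_{m,m-1}\,,\;a_{m,1}^2\,a_{m,3}^2\cdots a_{m,2m-5}^2\,],
$$
and put $\beta=\beta_2\beta_3\cdots\beta_m$.
\end{deff}

\begin{ex}[One OR-gate]\rm
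Let gate $2$ be a true input, gate $3$ a false input, and gate $4$ their OR.
Then $m=5$ and
$$
\beta=a_{3,1}\cdot[\,b_{4,2},b_{4,3}\,]\cdot
[\,b_{5,4},\;a_{5,1}^2a_{5,3}^2a_{5,5}^2\,].
$$
\end{ex}

Every $\beta_g$ is a pure braid. We say that $\beta_g$ {\em respects} pair $j$
if the runner always crosses the two strands of this pair in immediate
succession, over both or under both. The next lemma can be read off from the
definition.

\begin{lemma}\label{lemma:respect}
Pair $j$ has no crossings in $\beta_g$ if $g<j$. It is respected by $\beta_g$
if $2\le j<g\le m-1$. Pair $m-1$ is respected by $\beta_m$.\hfill$\Box$
\end{lemma}

\subsection{The diagrams $D$ and $D_0$.}\label{sec:diagram}
After doubling there are $4m$ strands, and pair $j$ becomes {\em block $j$},
which consists of the strands $4j-3,\dots,4j$. Write $s_1,s_2,s_3$ for
$\sigma_{4m-3},\sigma_{4m-2},\sigma_{4m-1}$. The word
$$
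\tau=s_2^2\cdot s_1s_2^2s_1\cdot s_3s_2s_1^2s_2s_3
$$
represents a full twist of block $m$. The diagram $D$ consists of the following
six parts, from bottom to top.
\begin{description}
\item[a] Under each block $j$, two nested cups, joining $4j-2$ to $4j-1$ and
$4j-3$ to $4j$.
\item[b] The word $\widehat\beta$.
\item[c] The word $\tau$.
\item[d] The word $\widehat\beta^{-1}$.
\item[e] The word $\sigma_1\sigma_5\cdots\sigma_{4m-3}$.
\item[f] Caps joining $4j-2$ to $4j-1$ for $j\le m$, caps joining $4j$ to
$4j+1$ for $j<m$, and one large cap joining $1$ to $4m$.
\end{description}
Let $D_0$ be the same diagram with part {\bf c} left out.

In $D_0$ the parts {\bf b} and {\bf d} cancel by $\Omega_2$-moves. What remains
is a single closed curve with $m$ kinks: the $j$th crossing of part {\bf e}
closes a loop made of the inner cup and the inner cap of block $j$. So $D_0$
can be untangled by $\Omega_1$- and $\Omega_2$-moves. Since $\tau$ is a pure
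braid, $D$ is also a knot diagram.

The words $\beta_g$ with $g<m$ have length $O(m)$, and $\beta_m$ has length
$O(m^2)$. So $D$ has $O(m^2)$ crossings. The six parts can be written down with
a bounded number of counters. The Gauss diagram is then found by following the
strand, keeping only its current height, position and direction. Hence $D$ is
computable in logarithmic space.

\section{Untangling without $\Omega_3$-moves.}\label{sec:true}

\subsection{Reducing moves.}
The following fact is well known. M. Khovanov~\cite{khovanov} proved the
version for plane curves, and we include the same argument for knot diagrams.

\begin{prop}\label{prop:greedy}
If a knot diagram can be untangled by $\Omega_1$- and $\Omega_2$-moves, then
every sequence of reducing moves that cannot be continued untangles it.
\end{prop}
\subsubsection*{Proof:}
By the diamond lemma it is enough to show that the results of two different
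reducing moves on a diagram can be brought together by further reducing moves.
Each of the two moves removes a face, which is a monogon or a bigon. If the
faces have no crossing in common, the moves commute.

Suppose that they have a crossing in common. They cannot share an edge: this is
clear if one of them is a monogon, and for two bigons the other two edges would
form a separate component. So the faces occupy opposite corners at the
crossing. There are three cases.
\begin{itemize}
\item Both are monogons. Then the diagram has one crossing, and both moves give
a circle.
\item One is a monogon and one a bigon. Removing the monogon turns the bigon
into a monogon. Removing that too gives the same result as removing the bigon.
\item Both are bigons. They have only one crossing in common, since the diagram
has one component. So we have three consecutive crossings of two strands, with
the same strand on top. Both moves leave the same single crossing.
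\hfill$\Box$
\end{itemize}

\subsection{Pulling up a block.}\label{sec:pull}
Suppose that, between the cups and some level, block $j$ is crossed only by
strands that pass over all four of its strands or under all four. Then its two
cups can be {\em pulled up} to that level. Each time they meet a crossing
strand, the inner cup passes it by an $\Omega_2$-move, and then the outer cup
does the same. Below the level, the effect is to delete the block. By the
reverse moves the cups can be {\em pushed down} again.

\begin{lemma}\label{lemma:erase}
Suppose that the circuit is true. By $\Omega_2$-moves that take place below
part {\bf c}, one can erase from part {\bf b} the words $\widehat\beta_g$ for
all true gates $g$, and the word $\widehat\beta_m$.
\end{lemma}
\subsubsection*{Proof:}
We erase the words in order of increasing $g$. For a true input there is
nothing to erase.

Let $g$ be a true OR-gate, and let $j$ be a true gate among the two that it
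uses. Call the other one $k$. The word $\widehat\beta_j$ has already been
erased. So by Lemma~\ref{lemma:respect} the cups of block $j$ can be pulled up
to a level just above $\widehat\beta_g$. When pair $j$ is deleted, each of the
words $b_{g,j}^{\pm1}$ becomes a word of the form $\omega\omega^{-1}$, and the
words $b_{g,k}$ and $b_{g,k}^{-1}$ become inverses of each other. Hence what is
left of $\widehat\beta_g$ cancels by $\Omega_2$-moves. Now push the cups of
block $j$ down again. This restores everything below $\widehat\beta_g$, and
$\widehat\beta_g$ is gone.

If $g$ is a true AND-gate, both gates $j$ and $k$ are true. Pull up both
blocks. Each of $b_{g,j}$ and $b_{g,k}$ becomes a word of the form
$\omega\omega^{-1}$. Cancel these words and push the cups down.

Finally, gate $m-1$ is true and $\beta_m$ respects pair $m-1$. Since $\beta_m$
is a commutator with $b_{m,m-1}$, it is erased in the same way as the word of
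an OR-gate.\hfill$\Box$

\subsection{Proof of the first part of Theorem~\ref{theo:main}.}
Apply Lemma~\ref{lemma:erase} to $D$. Now block $m$ has no crossings below
$\tau$, so its cups lie directly under
$$
\tau=s_2^2\cdot s_1s_2^2s_1\cdot s_3s_2s_1^2s_2s_3 .
$$
Two $\Omega_1$-moves on the inner cup remove the first factor. In the rest of
$\tau$ the two inner strands are crossed together, four times, so four
$\Omega_2$-moves pull the inner cup above $\tau$. Two crossings remain, both on
the outer cup, and two $\Omega_1$-moves remove them. Move the inner cup back
down.

We have erased $\tau$. Now perform the moves of Lemma~\ref{lemma:erase} in
reverse. The result is $D_0$, which can be untangled by $\Omega_1$- and
$\Omega_2$-moves. By Proposition~\ref{prop:greedy}, $D$ can be untangled by
reducing moves.\hfill$\Box$

\section{Labels in a free group.}\label{sec:labels}

\subsection{Labels and charges.}
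In this section the strands are not doubled. Put one cup under each pair of
$\beta$. This gives a tangle of $m$ arcs in the lower half-space. The
fundamental group of its complement is the free group $F$ on the meridians
$x_1,\dots,x_m$ of the cups. Let $F_g$ be the subgroup generated by
$x_1,\dots,x_g$.

At each level, {\em label} every strand by its Wirtinger meridian, with all
strands directed upwards. At the bottom the labels are
$$
x_1,\;x_1^{-1},\;\dots,\;x_m,\;x_m^{-1}.
$$
At a crossing, two adjacent labels change by the rule
$$
\sigma_i:\ (p,q)\mapsto(q,\;q^{-1}pq),\qquad
\sigma_i^{-1}:\ (p,q)\mapsto(pqp^{-1},\;p).
$$
The {\em charge} of a pair is the product of its two labels, taken from left to
right. It represents a horizontal circle round the pair. Let $r_g$ be the
charge of pair $g$ just above $\beta_g$.

\begin{lemma}\label{lemma:charge}
Let $h_1,\dots,h_{2g-2}$ be the first $2g-2$ labels just below $\beta_g$. They
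lie in $F_{g-1}$, and $h_{2j-1}$ is conjugate to $x_j$. Moreover
$$
r_g=[\,u_g^{-1},x_g\,]
$$
for an element $u_g\in F_g$ with the following property. Let
$\bar u_g\in F_{g-1}$ be obtained from $u_g$ by setting $x_g=1$. Then
$\bar u_g$ is the word $\beta_g$ with the substitutions
$$
a_{g,i}\mapsto h_i,\qquad b_{g,j}\mapsto h_{2j-1}h_{2j}.
$$
If $\bar u_g\ne1$, then $r_g\ne1$.
\end{lemma}
\subsubsection*{Proof:}
The words below $\beta_g$ are pure braids on the first $2g-2$ strands. This
gives the first statement. It also shows that pair $g$ has the labels
$x_g,x_g^{-1}$ just below $\beta_g$.

Within $\beta_g$ the label of strand $2g$ does not change. The label of the
runner is conjugated each time it passes under a strand, and it ends as
$u_g^{-1}x_gu_g$. Here $u_g$ is the product, in order, of the labels of these
strands, with the exponent $\pm1$ of the crossing. This gives the formula for
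$r_g$.

Every crossing of $\beta_g$ involves the runner. So the labels of the other
strands are conjugated only by conjugates of $x_g^{\pm1}$, and they stay
constant if we set $x_g=1$. In $a_{g,i}$ the runner passes under strand $i$
only. In $b_{g,j}$ it passes under strand $2j-1$ and then under strand $2j$.
This gives the formula for $\bar u_g$.

If $r_g=1$, then $u_g$ commutes with $x_g$. So it is a power of $x_g$, and
$\bar u_g=1$.\hfill$\Box$

\subsection{The charge of a false gate.}
Recall that two elements of a free group commute only if they are powers of a
common element.

\begin{lemma}\label{lemma:independent}
Let $j<k$, and let $p$ and $q$ be conjugates of $r_j$ and $r_k$. If one of them
is non-trivial, then $pq\ne1$. If both are non-trivial, then $[p,q]\ne1$.
\end{lemma}
\subsubsection*{Proof:}
If $p=1$ there is nothing to prove. Let $p\ne1$, and consider the endomorphism
of $F$ that sends $x_k$ to $1$ and fixes the other generators. It sends $q$ to
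$1$ by Lemma~\ref{lemma:charge}. It fixes $r_j\in F_j$, so it sends $p$ to a
non-trivial element. Hence $pq\ne1$.

Suppose also that $q\ne1$, and that $p$ and $q$ are powers of $z$. Since $q$ is
sent to $1$ and $F$ has no torsion, $z$ is sent to $1$. Then so is $p$, which
is a contradiction.\hfill$\Box$

\begin{prop}\label{prop:false}
If gate $g$ is false, then $r_g\ne1$.
\end{prop}
\subsubsection*{Proof:}
We use induction on $g$ and show that $\bar u_g\ne1$. For a false input,
$\bar u_g=h_1$ is conjugate to $x_1$.

A word that respects a pair changes its charge only by conjugation. So by
Lemma~\ref{lemma:respect}, for $2\le j<g$ the charge $h_{2j-1}h_{2j}$ is
conjugate to $r_j$. If $g$ is the AND or the OR of the gates $j<k$, then
$\bar u_g$ is therefore $pq$ or $[p,q]$, where $p$ and $q$ are conjugates of
$r_j$ and $r_k$. For a false AND-gate at least one of the gates $j,k$ is false,
and for a false OR-gate both are. The claim follows from the induction
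hypothesis and Lemma~\ref{lemma:independent}.\hfill$\Box$

\subsection{Free factors.}
We call an element of a free group {\em filling} if it lies in no proper free
factor. A conjugate of a free factor is a free factor, so this is a property of
the conjugacy class. A filling element of a non-trivial free group is
non-trivial.

We use a standard consequence of the Kurosh subgroup theorem~\cite{ls}: {\em if
$A$ is a free factor of a free group and $G$ is any subgroup, then $A\cap G$ is
a free factor of $G$}.

\begin{lemma}\label{lemma:comm}
If a free factor $A$ contains a non-trivial commutator $[u,v]$, then it
contains $u$ and $v$.
\end{lemma}
\subsubsection*{Proof:}
The group $G$ generated by $u$ and $v$ is free of rank two. A proper free
factor of $G$ is trivial or is generated by a member of a basis, so it meets
the commutator subgroup of $G$ trivially. Hence $A\cap G=G$.\hfill$\Box$

\begin{lemma}\label{lemma:squares}
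Let $A$ be a free factor of a finitely generated free group $E$. Let
$z_1,\dots,z_k\in E$ have linearly independent classes $Z_1,\dots,Z_k$ in
$V=H_1(E;\Z/2)$. If $z_1^2\cdots z_k^2\in A$, then every $Z_i$ lies in the
subspace $V_A=H_1(A;\Z/2)$ of $V$.
\end{lemma}
\subsubsection*{Proof:}
Extend a basis of $A$ to a basis of $E$. Map $E$ to the units of the tensor
algebra of $V$, modulo terms of degree three and more, by sending each basis
element to $1$ plus its class. Then $z_i$ goes to $1+Z_i$ plus terms of degree
two. Since the characteristic is two,
$$
z_1^2\cdots z_k^2\ \longmapsto\ 1+\sum_i Z_i\otimes Z_i .
$$
Elements of $A$ are mapped into the tensor algebra of $V_A$. So
$\sum_iZ_i\otimes Z_i$ lies in $V_A\otimes V_A$. Apply to the first factor a
linear form that is $1$ on $Z_i$ and $0$ on the other $Z_j$.\hfill$\Box$

\begin{prop}\label{prop:filling}
If the circuit is false, then $r_m$ is filling in $F$.
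\end{prop}
\subsubsection*{Proof:}
By Lemma~\ref{lemma:charge},
$$
\bar u_m=[\,r_{m-1},w\,],\qquad w=h_1^2h_3^2\cdots h_{2m-5}^2,
$$
where $h_{2j-1}$ is conjugate to $x_j$. By Proposition~\ref{prop:false},
$r_{m-1}$ is a non-trivial commutator. The element $w$ has the non-zero
integral homology class $2(x_1+\dots+x_{m-2})$. So $r_{m-1}$ and $w$ are not
powers of a common element. Hence $\bar u_m\ne1$ and $r_m\ne1$.

Let $A$ be a free factor of $F$ that contains $r_m=[u_m^{-1},x_m]$. By
Lemma~\ref{lemma:comm} it contains $u_m$ and $x_m$. The group
$\langle x_m\rangle$ is a free factor of $F$, and hence of $A$. So we can write
$$
A=\langle x_m\rangle*A',\qquad F=\langle x_m\rangle*A'*A''.
$$
Setting $x_m=1$ maps $A'*A''$ isomorphically onto $F_{m-1}$. Therefore the
image $\bar A$ of $A$ is a free factor of $F_{m-1}$, and its rank is one less
than that of $A$.

The group $\bar A$ contains $\bar u_m$. By Lemma~\ref{lemma:comm} it contains
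$w$ and $r_{m-1}=[u_{m-1}^{-1},x_{m-1}]$. By the same lemma it contains
$x_{m-1}$. By Lemma~\ref{lemma:squares}, applied to $w$, the space
$H_1(\bar A;\Z/2)$ also contains the classes of $x_1,\dots,x_{m-2}$. So
$\bar A$ has rank $m-1$, and $A$ has rank $m$. Hence $A=F$.\hfill$\Box$

\section{Proof of the second part of Theorem~\ref{theo:main}.}\label{sec:false}

\subsection{Two handlebodies.}
Let $U\subset S^3$ be the unknot described by $D_0$, and let $K$ be the knot
described by $D$. Let $c$ be a horizontal round circle that encircles block $m$
of $U$, between the parts {\bf b} and {\bf d}. Then $K$ is obtained from $U$ by
a full twist along the flat disk bounded by $c$. In other words, the exterior
of $K$ is obtained from the exterior of $U$ by a surgery on $c$ with
coefficient $\pm1$.

Cut $S^3$ into two balls along the horizontal plane between the parts {\bf d}
and {\bf e}. In the lower ball, $U$ is the double of the $m$ arcs formed by $m$
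single cups and the word $\beta\beta^{-1}$. Let $N$ be the union of the upper
ball and $m$ thin tubes round these arcs, so that $U$ lies in the interior of
$N$ and $c$ lies outside $N$. Let $H$ be the closure of the complement of $N$.
The $m$ arcs are isotopic to the $m$ cups, so $N$ and $H$ are handlebodies of
genus $m$. We record three facts.
\begin{description}
\item[i] We have $\pi_1(H)=F$, and $c$ represents the conjugacy class of
$r_m^{\pm1}$.
\item[ii] The group $\pi_1(N)$ is free on $y_1,\dots,y_m$, where $y_j$ runs
through the $j$th tube from its left end to its right end. The knot $U$
represents $y_1^2y_2^2\cdots y_m^2$.
\item[iii] The linking number of $c$ and $U$ is zero.
\end{description}
Fact {\bf i} is the definition of the charge. For {\bf ii}, enter block $j$
from above in position $4j-3$. The crossing of part {\bf e} leads to position
$4j-2$, and we run through the tube along the inner cup. The inner cap and the
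same crossing lead to position $4j-3$, and we run through the tube again, along
the outer cup. We emerge in position $4j$ and go on to the next block. Fact
{\bf iii} holds because the flat disk bounded by $c$ meets only the $m$th tube,
twice and in opposite directions.

\begin{lemma}\label{lemma:nonsplit}
If the circuit is false, no sphere in $S^3$ separates $U$ from $c$.
\end{lemma}
\subsubsection*{Proof:}
By Proposition~\ref{prop:filling}, $c$ is filling in $\pi_1(H)$. By
Lemma~\ref{lemma:squares}, $U$ is filling in $\pi_1(N)$.

A properly embedded disk with essential boundary cuts a handlebody into one or
two handlebodies, whose groups are proper free factors. So such a disk meets
every filling curve. Hence the surface $\Sigma=\partial H=\partial N$ is
incompressible both in $H\setminus c$ and in $N\setminus U$.

Suppose that a separating sphere $S$ exists. Choose it transverse to $\Sigma$,
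with as few circles of intersection as possible. If there is such a circle,
take one that is innermost on $S$. It bounds a disk in $H\setminus c$ or in
$N\setminus U$, and therefore also a disk in $\Sigma$. In this last disk choose
an innermost circle of $S\cap\Sigma$, and compress $S$ along the subdisk that
it bounds. We get two spheres that miss $U\cup c$. One of them separates $U$
from $c$, and it meets $\Sigma$ in fewer circles than $S$ does. This
contradicts the choice of $S$.

So $S$ lies in $H$ or in $N$, and bounds a ball there, since handlebodies are
irreducible. As $S$ separates $U$ from $c$, this ball contains $c$ in the first
case and $U$ in the second. But a filling curve is not
null-homotopic.\hfill$\Box$

\subsection{The twist makes a non-trivial knot.}
We need the following part of Gabai's theorem on surgery in solid tori.

\begin{prop}[D. Gabai~{\cite[Theorem 1.1]{gabai}}]\label{prop:gabai}
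Let $k$ be a knot in a solid torus that is not contained in a ball. If a
non-trivial Dehn surgery on $k$ yields a solid torus, then $k$ is a $0$- or
$1$-bridge braid. In particular, its winding number is not zero.
\end{prop}

Let the circuit be false, and suppose that $K$ is the unknot. The exterior of
$U$ is a solid torus that contains $c$. By Lemma~\ref{lemma:nonsplit}, $c$ is
not contained in a ball in this solid torus. A non-trivial surgery on $c$
yields the exterior of $K$, which is again a solid torus. By
Proposition~\ref{prop:gabai} the winding number of $c$ is not zero. But this
winding number is the linking number of $c$ and $U$, which is zero by
{\bf iii}. So $K$ is non-trivial, and Theorem~\ref{theo:main} is
proved.\hfill$\Box$

\section{Proof of Theorems~\ref{theo:hard} and~\ref{theo:others}.}
\label{sec:others}

\subsection{Proof of Theorem~\ref{theo:hard}.}
Consider any set of knot diagrams that consists of diagrams of the unknot and
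contains all diagrams that can be untangled by reducing moves. By
Theorem~\ref{theo:main}, $D$ belongs to this set exactly when the circuit is
true. So by Goldschlager's theorem, membership in the set is $\PP$-hard. This
covers all the problems in the statement.

To decide whether a diagram with $n$ crossings can be untangled without
$\Omega_3$-moves, apply reducing moves as long as possible. There are at most
$n$ steps, and each is found by inspecting the faces. By
Proposition~\ref{prop:greedy} the answer is yes exactly when no crossing is
left. So this problem is in $\PP$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:others}.}
For the first problem, take the connected sum of $D$ with a fixed diagram of
$J$. The genus of knots is additive, so this diagram represents $J$ exactly
when $K$ is trivial.

For the second problem, take the diagram of $U\cup c$. If the circuit is false,
the link is not split, by Lemma~\ref{lemma:nonsplit}. If it is true, the moves
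of Lemma~\ref{lemma:erase} take place below $c$. After these moves the cups of
block $m$ can be pulled up through $c$, so the link is split.

For the third problem we use the double cover of $S^3$ branched along $K$. By a
theorem of F. Waldhausen~\cite{waldhausen}, {\em this cover is $S^3$ if and only
if $K$ is trivial}. It remains to triangulate the cover in logarithmic space.

Draw $D$ on a square grid of polynomial size, with a bounded number of rows for
each letter. Realize $K$ by edges of the cubical grid in a box, at height $1$
above the grid and at height $2$ along the overpasses. Make the box into a cell
decomposition of $S^3$ by adding a cone on its boundary. Modulo $2$, the knot
$K$ is the boundary of the following $2$-chain $Z$. It is the sum of the
vertical squares below the horizontal edges of $K$, and of those squares at
height $0$ round which the projection of $K$ winds an odd number of times.
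Whether a given square belongs to $Z$ is decided by a parity count.

Take two copies of every $3$-cell. Glue them crosswise along the squares of
$Z$, and in the same copy along all other faces. The result is the branched
double cover. Barycentric subdivision presents it as a list of tetrahedra with
face pairings, and each pairing is computed from a bounded number of
counters.\hfill$\Box$

\end{document}
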